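# Mixing Sets of Chance-Constrained Programs: Universality and Sharp Guarantees for Valid Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mixing set with a cardinality or knapsack constraint, the single-row relaxation behind the standard cutting planes for nominal, Wasserstein, and contextual chance-constrained programs. An explicit description of its convex hull has been sought since the work of Luedtke, Ahmed, and Nemhauser (2010). We prove that this hull is *universal*, even for equally likely scenarios. After an affine normalization, the vertices of any rational polytope can be read from the coefficients of the facets through one point of a suitable mixing set. Consequently, exact separation is as hard as general box-constrained linear feasibility, and membership is $\mathsf P$-complete even for equally spaced outcomes.

Simple inequalities nevertheless approximate the hull uniformly. We introduce closed-form *threshold inequalities*, separable in $O(N\log N)$ operations for $N$ scenarios, and show that their worst-case gap to the hull is exactly $e/(e-1)$. The gap of the mixing inequalities and their classical liftings is unbounded. Inequalities that couple $k$ outcome thresholds at a time have worst-case gap $1+(\tfrac12+o(1))(\ln k)/k$. Both guarantees extend to unequal scenario weights, with an error of at most one scenario's weight in the risk budget.

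## 1. Introduction

Reliability requirements in transportation, staffing, and power generation are often written as chance constraints over finitely many scenarios. The resulting mixed-integer program (MIP) has one binary variable per scenario. Its solution time depends on how well valid inequalities link these variables to the continuous decisions.

The contextual Wasserstein model of Yang et al. (2026) is a recent example. They derive mixing inequalities for the safety margins and, separately, probability and rank inequalities for the failure patterns. In their experiments, adding mixing inequalities to strengthened quantile cuts lowers the mean root gap from $2.95\%$ to $2.83\%$. Adding the pattern restrictions as well lowers it to $0.69\%$. This raises the question of which inequalities are valid for the two structures taken together. The question has remained open even without contexts or distributional ambiguity.

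Let $[N]=\{1,\ldots,N\}$ index scenarios with weights $w_i\ge0$, and let $z_i=1$ indicate that scenario $i$ is discarded. A chance-constrained program with right-hand-side uncertainty and risk budget $\epsilon$ is

$$
\min\left\{c^\top u \;\middle|\; u\in\mathcal U,\ z\in\{0,1\}^N,\ w^\top z\le\epsilon,\ \ z_i=0\Rightarrow a_j^\top u\ge h_{ij}\ \ \forall i,j\right\}. \tag{1}
$$

Fix a row $j$, write $y=a_j^\top u$, and order its outcomes so that $h_1\ge\cdots\ge h_N$. The single-row relaxation is the *mixing set*

$$
Q(h,w,\epsilon)=\left\{(y,z)\in\mathbb R\times\{0,1\}^N \;\middle|\; w^\top z\le\epsilon,\ \ z_i=0\Rightarrow y\ge h_i\ \ \forall i\right\}. \tag{2}
$$

For equally likely scenarios, the budget becomes $\mathbf 1^\top z\le p$ for an integer $p$, and we write $Q(h,p)$. We ask what a complete list of facets of this set must contain, and how much of the hull simple inequalities can recover.

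### 1.1. Literature Review

Without the budget constraint, the mixing or star inequalities describe the convex hull (Atamtürk et al. 2000, Günlük and Pochet 2001). Kılınç-Karzan et al. (2022) explain this through submodularity. These inequalities are used in decomposition algorithms (Luedtke 2014). They also strengthen the Wasserstein reformulations of Xie (2021) and Chen et al. (2024), as shown by Ho-Nguyen et al. (2022), and the contextual reformulation of Yang et al. (2026).

With the budget constraint, progress has come through successively larger families. Luedtke et al. (2010) strengthen and lift the mixing inequalities. For equal weights, they also give an exact extended formulation with exponentially many inequalities. Küçükyavuz (2012) enlarges the lifted family and gives a compact extended formulation, so separation is polynomial by linear programming. Abdi and Fukasawa (2016) characterize valid inequalities through knapsack subproblems, and Zhao et al. (2017) generalize the explicit families. Most recently, Davarnia and Rahimian (2025) obtain a broader family that covers over $90\%$ of the facets of their benchmark instances. We know of no complete explicit description, and of no earlier constant-factor guarantee for a closed-form family.

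Universality theorems are known for traveling salesman polytopes (Billera and Sarangarajan 1996), three-way transportation polytopes (De Loera and Onn 2006), and linear relaxations of NP-hard problems (Průša and Werner 2015, 2019). Our theorem is in their spirit. It concerns the facet coefficients of a set over which one can optimize by sorting. Our worst-case comparison of inequality families follows Goemans (1995).

### 1.2. Main Results and Contributions

1. **Universality of the Convex Hull.** Every rational polytope is affinely isomorphic to the set of normalized supporting inequalities at one point of some $\operatorname{conv}Q(h,p)$ (Theorem 1). A list of the facets of these hulls would therefore list the vertices of all rational polytopes. The construction has linear size, which yields hardness results for exact separation. Membership remains $\mathsf P$-hard for the Wasserstein MIP at every positive radius (Theorem 2).

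2. **Closed-Form Inequalities with a Constant Guarantee.** At every fractional point, threshold inequalities recover at least a $1-1/e$ fraction of the largest possible improvement over the quantile bound. This fraction is sharp, and separation needs only sorting and a linear scan (Theorem 3).

3. **The Trade-Off Between Complexity and Strength.** We determine, including the leading constant, how quickly the gap closes when inequalities may couple $k$ thresholds (Theorem 4). The bound does not depend on the sample size, the budget, or the outcomes.

Section 2 describes the hull in a lifted space and relates it to the contextual model. Section 3 treats universality, Section 4 develops the valid inequalities, and Section 5 concludes. Proofs appear in Appendices A–C.

## 2. Single-Row Relaxations

This section expresses the hull through a convex function of $z$. Write $\bar z_i=1-z_i$, $w(S)=\sum_{i\in S}w_i$, and $[0]=\varnothing$. Assume $w_1\le\epsilon<w([N])$, and define

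$$
p=\max\{t\mid w([t])\le\epsilon\},\qquad \Delta_t=h_t-h_{t+1}\quad(t\in[p]).
$$

The cardinality case corresponds to $w=\mathbf 1$ and $\epsilon=p$. Every feasible point satisfies the *quantile bound* $y\ge h_{p+1}$.

### 2.1. Convex Envelope and Profiles

The least feasible $y$ depends only on how many leading scenarios are discarded. For $t=0,\ldots,p$, let

$$
Z_t=\{z\in[0,1]^N\mid w^\top z\le\epsilon,\ z_i=1\ \forall i\le t\},
\qquad
\mathcal H=\operatorname{conv}\bigcup_{t=0}^p\big([h_{t+1},\infty)\times Z_t\big).
$$

**Proposition 1.** *In the cardinality case, $\mathcal H=\operatorname{conv}Q(h,p)$. In general,*
$$\operatorname{conv}Q(h,w,\epsilon)\subseteq\mathcal H\subseteq\operatorname{conv}Q(h,w,\epsilon+\max_i w_i).$$

For unequal weights, the exact hull projects onto an arbitrary knapsack polytope. We use $\mathcal H$ as the benchmark in that case.

A vector $0\le\phi_1\le\cdots\le\phi_p\le1$ defines a random index $T\in\{0,\ldots,p\}$ through $\mathbb P(T<t)=\phi_t$. Call $\phi$ a *profile* of $z\in Z_0$ if $z\in\sum_t\mathbb P(T=t)Z_t$. The profiles form a nonempty polytope $\Phi(z)$. Since $\mathbb E\,h_{T+1}=h_{p+1}+\Delta^\top\phi$,

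$$
\mathcal H=\{(y,z)\mid z\in Z_0,\ y\ge h_{p+1}+F(z;\Delta)\},
\qquad F(z;\Delta)=\min_{\phi\in\Phi(z)}\Delta^\top\phi. \tag{3}
$$

For $S\subseteq[N]$, define

$$
X_S(z)=\sum_{i\in S}w_i\bar z_i,\qquad G_S(t)=\big[w(S\cup[t])-\epsilon\big]_+ .
$$

Here $X_S(z)$ is the weight retained in $S$. The quantity $G_S(t)$ is a lower bound on that weight once the first $t$ scenarios are discarded.

**Lemma 1.** *Let $z\in Z_0$ and $0\le\phi_1\le\cdots\le\phi_p\le1$. Then $\phi\in\Phi(z)$ if and only if $\phi_t\ge\bar z_t$ for all $t\in[p]$ and*

$$
X_S(z)\ \ge\ \mathbb E\,G_S(T)=G_S(0)+\sum_{t=1}^p\big(G_S(t)-G_S(t-1)\big)(1-\phi_t)\qquad\forall S\subseteq[N]. \tag{4}
$$

*It suffices to impose (4) for sets with $w(S)<\epsilon$.*

Lemma 1 is a weighted version of the extended description of Luedtke et al. (2010). We include a short proof for completeness.

### 2.2. Relation to the Contextual Wasserstein Model

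For each safety row, Yang et al. (2026, Section 4) obtain a shifted margin $y$ with $y\ge h_i(1-z_i)$. They also obtain a knapsack inequality on $z$ from each contextual mass allocation and each rank inequality. Pairing a row with one of these inequalities gives a set of the form (2). Thus, the inequalities of Section 4 apply to their MIP.

Conversely, their MIP contains mixing sets as faces. Take one safety row with sample margins $c_i+y$, where $y$ ranges over a compact interval $I$, and set the conditioning mass to one. Let $\epsilon\in(0,1)$ be the risk level, and let $\theta>0$ be the radius left after all contexts are moved into the neighborhood. By their Corollary 2, the projection $\mathcal M$ of the feasible set onto $(y,z)$ consists of the points of $I\times\{0,1\}^N$ for which some $\delta\ge0$ satisfies

$$
\delta_i=0\ \text{ if } z_i=1,\qquad \delta_i\le c_i+y\ \text{ if } z_i=0,\qquad
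\min\{\delta^\top r\mid 0\le r\le\mathbf 1/N,\ \mathbf 1^\top r=\epsilon\}\ge\theta. \tag{5}
$$

This system also represents the unconditional Wasserstein model with radius $\theta$.

**Proposition 2.** *Let $p=\lceil\epsilon N\rceil-1$ and $h_i=\theta/(\epsilon-p/N)-c_i$, and suppose that $I$ contains every $h_i$. Then $\mathbf 1^\top z\le p$ is valid for $\mathcal M$. The corresponding face of $\operatorname{conv}\mathcal M$ is*
$$\{(y,z)\in\operatorname{conv}Q(h,p)\mid\mathbf 1^\top z=p,\ y\in I\}.$$

## 3. Universality and Exact Separation

### 3.1. Encoding a Polytope in the Facets

For $(y^\circ,z^\circ)\in\operatorname{conv}Q(h,p)$, define the set of supporting coefficient vectors

$$
\mathcal A(y^\circ,z^\circ)=\{\alpha\in\mathbb R^N\mid y+\alpha^\top z\ge y^\circ+\alpha^\top z^\circ\ \ \forall(y,z)\in Q(h,p)\}.
$$

The hull is full-dimensional. By polarity, the vertices of $\mathcal A(y^\circ,z^\circ)$ are exactly the facets $y+\alpha^\top z\ge\gamma$ through $(y^\circ,z^\circ)$.

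Call a possibly empty polytope $\mathcal P=\{\xi\in\mathbb R_+^m\mid A\xi=b\}$ *normalized* if $A$ is a nonnegative integer matrix without zero rows, $b$ is integer, $0\le b\le A\mathbf 1$, and $\mathcal P\subseteq[0,1]^m$. Let $\|A\|$ be the sum of the entries of $A$.

Every nonempty rational polytope is affinely isomorphic to a normalized one. To see this, add slack variables, translate and scale into the unit cube, and clear denominators. Then introduce complements through $\xi_j+\xi_j'=1$ and use them to remove negative coefficients.

**Theorem 1.** *For every normalized polytope $\mathcal P$, there are a set $Q(h,p)$ with $N=3\|A\|+5m+5$ scenarios, a point $(y^\circ,z^\circ)\in\operatorname{conv}Q(h,p)$, and indices $o_1,\ldots,o_m$ such that*

$$
\alpha\mapsto(\alpha_{o_1},\ldots,\alpha_{o_m})
$$

*is an affine bijection from $\mathcal A(y^\circ,z^\circ)$ onto $\mathcal P$. The outcomes are nonnegative integers of size $O(N^2)$. The construction takes $O(N)$ arithmetic operations and can be carried out in logarithmic space.*

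To explain the construction, consider an inequality $y\ge\gamma+g^\top z$. It is valid when, for each $t$, every set of at most $p$ scenarios containing $[t]$ has $g$-weight at most $h_{t+1}-\gamma$. As $t$ grows, newly forced scenarios displace the lightest optional ones from the heaviest such set.

The first part of our scenario list displaces $m$ classes in turn. Tightness forces the members of each class to share a coefficient but leaves its value free. The second part forces the displaced scenarios back in, grouped according to the rows of $A$. Each group imposes one linear equation on the class coefficients.

**Example 1.** For $\mathcal P=\{\xi\ge0\mid2\xi=1\}$, the construction gives $N=16$, $p=10$, and

$$h=(33,33,33,21,21,13,9,9,3,3,0,0,0,0,0,0).$$

The unique facet involving $y$ through $(y^\circ,z^\circ)$ is

$$
y+7z_1+\tfrac32z_4+\tfrac12z_7-\tfrac52(z_8+z_9+z_{10})-4\sum_{i=11}^{16}z_i\ge\tfrac32 .
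$$

The coefficient of $z_7$ is the solution $\xi=1/2$. ∎

**Corollary 1.** *There are sets $Q(h,p)$ with integer outcomes of size $O(N^2)$ and a facet whose every integer representation has a coefficient of size $2^{\Omega(N)}$. Counting the facets that involve $y$ and pass through a given point is $\#\mathsf P$-hard.*

### 3.2. Complexity of Exact Separation

*Exact separation* at $z\in Z_0$ asks for a valid inequality $y+\alpha^\top z\ge\gamma$ that maximizes the bound $\gamma-\alpha^\top z$. Known polynomial methods solve a linear program. The next theorem gives a reduction in the opposite direction.

**Theorem 2.**

*(i) Consider a system of linear equations over the unit cube with at most $n$ variables, equations, and nonzero coefficients, and with integer data of at most $\beta$ bits. Solving it, or proving it infeasible, reduces in $O(n\beta)$ arithmetic operations to one exact separation query for a set $Q(h,p)$ with $O(n\beta)$ scenarios.*

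*(ii) Membership in $\operatorname{conv}Q(h,p)$ is $\mathsf P$-complete under logarithmic-space reductions, even when $h_i=N-i$ for all $i$.*

*(iii) For every fixed rational $\theta>0$ and $\epsilon\in(0,1)$, membership in $\operatorname{conv}\mathcal M$ is $\mathsf P$-hard.*

Mixing inequalities can be separated in $O(N\log N)$ operations. By part (i), a complete family with such a routine would solve all box-constrained linear feasibility problems in $O(n\beta\log(n\beta))$ arithmetic operations. By part (ii), no family separable in $\mathsf{NC}$ is complete unless $\mathsf P=\mathsf{NC}$.

## 4. Valid Inequalities

We now measure a family by the bound on $y$ that it supplies. The results of this section allow arbitrary nonnegative weights.

### 4.1. Threshold Inequalities

For $t\in[p]$, let $\mathcal L_t$ consist of the affine functions

$$
\bar z_i\quad(i\le t),\qquad\qquad 1-\frac{X_R(z)}{G_R(t)}\quad(R\subseteq[N],\ G_R(t)>0).
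$$

Each is a lower bound on $\phi_t$ for every $\phi\in\Phi(z)$. For the second type, this follows because (4) gives $X_R(z)\ge(1-\phi_t)G_R(t)$. Hence the *threshold inequalities*

$$
y\ \ge\ h_{p+1}+\sum_{t=1}^p(h_t-h_{t+1})\,\ell_t(z),\qquad \ell_t\in\mathcal L_t\quad\forall t\in[p], \tag{6}
$$

are valid for $\mathcal H$. Functions of the first type give the mixing inequalities. Functions of the second type use the budget: if too little weight is retained in $R$, one of the first $t$ scenarios must be retained.

Let $\psi_t(z)=\max_{\ell\in\mathcal L_t}\ell(z)$. The best bound from (6) is $h_{p+1}+\Delta^\top\psi(z)$.

**Theorem 3.** *For every $z\in Z_0$, we have $\psi_t(z)=\min_{\phi\in\Phi(z)}\phi_t$ and*

$$
\Delta^\top\psi(z)\ \le\ F(z;\Delta)\ \le\ \frac{e}{e-1}\,\Delta^\top\psi(z).
$$

*The constant cannot be improved, even in the cardinality case. A most violated inequality (6) can be found in $O(N\log N)$ arithmetic operations.*

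The next example shows that the classical families have no constant guarantee.

**Example 2.** Let $p\ge3$ and $N=p+2$. Give the first $p-1$ scenarios outcome $1$ and $\bar z_i=1/(2p-2)$. Give the last three outcome $0$ and $\bar z_i=1/2$. Then $\mathbf 1^\top z=p$. Taking $R$ to be the last three scenarios at $t=p-1$, inequality (6) gives $y\ge1/4$.

Now consider the mixing inequalities and their liftings by Luedtke et al. (2010), Küçükyavuz (2012), and Zhao et al. (2017), as collected by Davarnia and Rahimian (2025, Section 2.2). For integer $h$, each has the form $y+a^\top z+d^\top\bar z\ge h_j$ with nonnegative integer vectors $a$ and $d$.

If $h_j=0$, or if $a_i\ge1$ for some $i<p$, the resulting bound is at most $1/(2p-2)$. Otherwise, the entries of $a$ and $d$ on the last three scenarios sum to at least two. Indeed, if they summed to at most one, a feasible point with $y=0$ would make the left side zero. The bound is then at most zero. These families therefore have gap at least $(p-1)/2$. ∎

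For covering models, the guarantee transfers to the root bound of the joint program.

**Corollary 2.** *In (1), suppose that $\mathcal U$ is a polyhedral cone in the nonnegative orthant, $c\ge0$, and all outcomes are nonnegative. Let $V^{\rm thr}$ be the relaxation value with $z\in Z_0$ and inequalities (6) for every row. Let $V^{\rm hull}$ be the value with $\mathcal H$ imposed for every row. Then*
$$V^{\rm thr}\le V^{\rm hull}\le\frac{e}{e-1}V^{\rm thr}.$$

### 4.2. Closures with Several Thresholds

Threshold inequalities treat each step $\Delta_t$ separately. To allow interaction among $k$ steps, let $K$ range over the nonempty subsets of $[p]$ with $|K|\le k$, and define

$$
F_k(z;\Delta)=\max\Big\{\sum_K F(z;\Delta^K)\;\Big|\;\sum_K\Delta^K=\Delta,\ \ \Delta^K\ge0,\ \ \operatorname{supp}\Delta^K\subseteq K\Big\}.
$$

Each $\Delta^K$ defines a mixing set with at most $k+1$ distinct outcomes. Thus, $F_k$ is the best bound obtained by summing arbitrary valid inequalities for the corresponding sets $\mathcal H$. We have $F_1=\Delta^\top\psi$, $F_k\le F$, and $F_p=F$.

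Let $\Gamma_k$ be the least constant such that $F\le\Gamma_kF_k$ for all instances and all $z\in Z_0$. Theorem 3 states that $\Gamma_1=e/(e-1)$.

**Theorem 4.** *Let $\Lambda>0$ solve $\Lambda e^\Lambda=k+1$. Then*

$$
1+\frac{\Lambda^2}{2(k+1)(\Lambda+1)}\ \le\ \Gamma_k\ \le\ \inf_{\delta>0}\left\{\frac{e^\delta-1}{\delta}+e^{-(k-1)\delta}\right\}.
$$

*The lower bound holds already in the cardinality case. Consequently,*

$$
\Gamma_k=1+\Big(\frac12+o(1)\Big)\frac{\ln k}{k}\qquad(k\to\infty).
$$

No fixed number of interacting thresholds gives the hull. However, all remaining facets together, including those of Theorem 1, improve the bound $F_k$ by only an $O((\ln k)/k)$ fraction.

## 5. Conclusion

The facets of a single chance-constrained row encode arbitrary rational polytopes. This explains why successively larger explicit families have not completed the hull. Implicit descriptions through linear programs exist, and Theorem 2 shows that exact separation carries the difficulty of general linear feasibility.

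Approximation is much simpler. Threshold inequalities attain the sharp factor $e/(e-1)$ at the same asymptotic separation cost as mixing inequalities, and coupling $k$ thresholds closes the gap at rate $(\ln k)/(2k)$. These guarantees compare relaxations of individual rows and do not bound the integrality gap of the joint program. We have not tested the inequalities computationally.

## Appendix A. Proofs for Section 2

**Proof of Proposition 1.** Let $(y,z)\in Q(h,w,\epsilon)$, and let $t$ be the length of the initial run of ones in $z$. Then $t\le p$, $z\in Z_t$, and $y\ge h_{t+1}$. This proves the first inclusion.

A vertex of $Z_t$ has at most one fractional coordinate. Its roundings equal one on $[t]$ and have weight at most $\epsilon+\max_iw_i$, which proves the second inclusion. In the cardinality case, $Z_t$ is integral and no rounding is needed. ∎

**Proof of Lemma 1.** Put $\lambda_t=\mathbb P(T=t)$. Every $z^t\in Z_t$ equals one on $[t]$ and satisfies $X_S(z^t)=X_{S\cup[t]}(z^t)\ge G_S(t)$. Averaging gives necessity.

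For sufficiency, set $\phi_i=1$ for $i>p$, and let $a_i=\phi_i-\bar z_i\in[0,\phi_i]$. We seek numbers $v_{it}\in[0,\lambda_t]$, for $t<i$, such that

$$
\sum_tv_{it}=a_i,\qquad\sum_{i>t}w_iv_{it}\le\lambda_t\big(\epsilon-w([t])\big).
$$

Given these numbers, setting $z^t_i=v_{it}/\lambda_t$ for $i>t$ whenever $\lambda_t>0$ gives the required decomposition.

Indices with $w_i=0$ can be handled independently because $a_i\le\sum_{t<i}\lambda_t$. For the others, the quantities $w_iv_{it}$ form a bipartite flow. By the max-flow min-cut theorem, this flow exists if and only if

$$
\sum_{i\in S}w_ia_i\le\sum_t\lambda_t\min\{w(S\setminus[t]),\ \epsilon-w([t])\}\qquad\forall S.
$$

Since $\sum_{i\in S}w_i\phi_i=\sum_t\lambda_tw(S\setminus[t])$, this condition is (4).

Finally, suppose $w(S)\ge\epsilon$. The right side of (4) is then

$$
w(S)-\epsilon+\sum_{t\in[p]\setminus S}w_t(1-\phi_t)\le w(S)-\epsilon+\sum_{i\notin S}w_iz_i\le X_S(z).
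$$

Thus, these sets impose no further condition. ∎

**Proof of Proposition 2.** If $\mathbf 1^\top z\ge p+1\ge\epsilon N$, the minimum in (5) is zero, so (5) fails.

Suppose $\mathbf 1^\top z=p$. Because $0<\epsilon-p/N\le1/N$, the minimum equals $(\epsilon-p/N)\min_{i:z_i=0}\delta_i$. Hence (5) is solvable exactly when $y\ge h_i$ for all $i$ with $z_i=0$. Taking convex hulls gives the claim, since $I$ contains the least feasible $y$ for each such $z$. ∎

## Appendix B. Proofs for Section 3

**Proof of Theorem 1.** Let $A$ have $n$ rows, and put

$$
L=2m+2,\quad \nu_j=1+\sum_iA_{ij},\quad \nu=\sum_j\nu_j,\quad \kappa=2m+2+n,\quad p=2\|A\|+3m+3 .
$$

*Step 1: The scenarios.* There are slack scenarios $s_1,\ldots,s_{m+1}$, output scenarios $o_1,\ldots,o_m$, and disjoint classes $C_0,C_1,\ldots,C_m,C_*$. The first $p$ scenarios form consecutive blocks $B_1,\ldots,B_\kappa$. Each block is assigned a drop $d_k$ as follows.

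| Block | Scenarios, in order | Drop $d_k$ |
|---|---|---|
| $B_j$, $j\in[m]$ | $s_j$, then $\nu_j-1$ members of $C_0$ | $\nu_jL$ |
| $B_{m+1}$ | $s_{m+1}$, then one member of $C_0$ | $2L$ |
| $B_{m+2}$ | one member of $C_0$ | $L$ |
| $B_{m+2+j}$, $j\in[m]$ | $o_j$, then one member of $C_j$ | $2L-2j$ |
| $B_{2m+2+i}$, $i\in[n]$ | $A_{ij}$ members of $C_j$ for each $j\in[m]$ | $\sum_jA_{ij}(L-2j)-b_i$ |

The class $C_*$ consists of $p-\nu-1$ further scenarios, placed last. Thus $|C_j|=\nu_j$ for $j\in[m]$, and $N=3\|A\|+5m+5$. Every drop is at least one, because $L-2j\ge2$, $b\le A\mathbf 1$, and $A$ has no zero row.

Let $t_k=|B_1|+\cdots+|B_k|$ and $\eta_k=\sum_{l>k}d_l$ for $k=0,\ldots,\kappa$. Set $h_i=\eta_{k-1}$ on $B_k$ and $h_i=0$ on $C_*$. Then $h_1\le pL=O(N^2)$. The rest of the proof uses only that $h$ is nonincreasing and satisfies

$$
h_{t_k+1}=\eta_k\quad(0\le k\le\kappa),\qquad h_i\ge\eta_{k-1}-1\quad(i\in B_k). \tag{7}
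$$

*Step 2: The point.* Put $C=C_1\cup\cdots\cup C_m\cup C_*$, so that $|C|=p-1$. Define

$$
\begin{aligned}
\mathcal S_0&=\{C\}\cup\{C\cup\{i\}\mid i\in C_0\},\\
\mathcal S_k&=\{[t_k]\cup\{i\}\cup C_{k+1}\cup\cdots\cup C_m\cup C_*\mid i\in C_k\}&&(1\le k\le m),\\
\mathcal S_k&=\{[t_k]\cup Y\mid Y\subseteq C_*,\ |Y|=p-t_k\}&&(m<k\le\kappa).
\end{aligned}
$$

Every $S\in\mathcal S_k$ contains $[t_k]$ and has at most $p$ elements. Hence $(\eta_k,\mathbf 1_S)\in Q(h,p)$. Obtain $(y^\circ,z^\circ)$ by averaging these points uniformly within each $\mathcal S_k$ and then uniformly over $k$.

Each coordinate of $z^\circ$ is an explicit ratio of polynomially bounded integers, determined by the scenario's block and class. This gives the stated time and space bounds. A valid inequality is tight at $(y^\circ,z^\circ)$ if and only if it is tight at every averaged point.

*Step 3: Supporting inequalities give points of $\mathcal P$.* Let $\alpha\in\mathcal A(y^\circ,z^\circ)$. Write its inequality as $y\ge\gamma+g^\top z$, where $g=-\alpha$. Tightness means that $g(S)$ has a constant value $V_k$ on $\mathcal S_k$ and that $\gamma+V_k=\eta_k$.

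Constancy on $\mathcal S_0$ gives $g=0$ on $C_0$. For $j\in[m]$, constancy on $\mathcal S_j$ gives a common value $v_j$ of $g$ on $C_j$. Since $p-t_{m+1}=|C_*|-1$, constancy on $\mathcal S_{m+1}$ gives a common value $v_*$ on $C_*$. Conversely, these conditions imply constancy on every $\mathcal S_k$.

Set $v_0=0$. In the order of the table, the remaining equations $V_{k-1}-V_k=d_k$ read

$$
\begin{aligned}
v_{j-1}+(\nu_j-1)v_j-g_{s_j}&=\nu_jL,\\
v_m+v_*-g_{s_{m+1}}&=2L,\\
v_*&=L,\\
2v_*-v_j-g_{o_j}&=2L-2j,\\
\textstyle\sum_jA_{ij}(v_*-v_j)&=\textstyle\sum_jA_{ij}(L-2j)-b_i .
\end{aligned} \tag{8}
$$

Put $\xi_j=v_j-2j$. The last three lines say that $v_*=L$, $\alpha_{o_j}=-g_{o_j}=\xi_j$, and $A\xi=b$. The first two lines determine the slack coefficients. Thus $\alpha$ is a fixed affine function of $\xi$.

The point $(\eta_0,\mathbf 1_{C\cup\{o_j\}})$ is feasible, while $(\eta_0,\mathbf 1_C)$ is tight. Hence $g_{o_j}\le0$, and so $\xi\in\mathcal P$.

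*Step 4: Points of $\mathcal P$ give supporting inequalities.* Given $\xi\in\mathcal P$, define $g$ by $v_j=2j+\xi_j$, the class conditions, and (8). Set $\gamma=\eta_0-V_0$. The resulting inequality is tight at every averaged point, so only validity remains.

Because $\xi\in[0,1]^m$,

$$
0=v_0<v_1<\cdots<v_m\le L-1,\qquad g_{s_j}\le-1,\qquad g_{o_j}\le0 .
$$

Let $W_t=\max\{g(S)\mid[t]\subseteq S,\ |S|\le p\}$. This sequence is nonincreasing. Moreover, $W_t$ equals $g([t])$ plus the sum of the $p-t$ largest numbers $[g_i]_+$ with $i>t$. All of $C$ lies outside $[t_m]$, and $C_*$ lies outside $[p]$. The ordering of the coefficients therefore gives $W_{t_k}=V_k$ for every $k$.

Fix $k\in[\kappa]$, and let $\tau$ be the smallest of the $p-t_{k-1}$ numbers used at $t=t_{k-1}$. Then $\tau=v_{k-1}$ if $k\le m+1$, and $\tau=L$ otherwise. In both cases, the first scenario $i$ of $B_k$ has $g_i\le\tau-1$. Consequently,

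$$
W_{t_{k-1}+1}\le V_{k-1}-\tau+g_i\le V_{k-1}-1 .
$$

For $t_{k-1}<t<t_k$, condition (7) now gives $\gamma+W_t\le\eta_{k-1}-1\le h_{t+1}$. At each $t=t_k$, including $t=0$, we have $\gamma+W_t=h_{t+1}$.

Finally, take $(y,z)\in Q(h,p)$, and let $t$ be the length of its initial run of ones. Then $y\ge h_{t+1}\ge\gamma+W_t\ge\gamma+g^\top z$. ∎

**Proof of Corollary 1.** Apply Theorem 1 to

$$\xi_1=1,\qquad \xi_j+\xi_j'=1\quad(j\le m),\qquad 2\xi_{j+1}+\xi_j'=1\quad(j<m).$$

Here $N=O(m)$, and the unique solution has $\xi_m=2^{1-m}$. In any integer representation of the corresponding facet, the coefficient of $y$ is a positive multiple of $2^{m-1}$.

For the second claim, take the perfect matching polytope of a bipartite graph without isolated vertices. It is normalized, and its vertices are the perfect matchings. Counting these is $\#\mathsf P$-hard (Valiant 1979). ∎

**Proof of Theorem 2.** In the construction of Theorem 1, the optimal separation bound at $z^\circ$ is $h_{p+1}+F(z^\circ;\Delta)\le y^\circ$. It is attained because the hull is a polyhedron. Equality holds exactly when $\mathcal A(y^\circ,z^\circ)$ is nonempty, that is, when $\mathcal P\ne\varnothing$. In that case, every optimal inequality displays a point of $\mathcal P$.

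(i) We use binary expansion, as in Průša and Werner (2019). Introduce $\xi_0=1$ to absorb the right-hand sides. For each variable, add copies $\xi_{j,k}\in[0,1]$ satisfying $\xi_{j,0}=\xi_j$ and $2\xi_{j,k+1}=\xi_{j,k}$ for $0\le k<\beta$. After division by $2^\beta$, each original equation becomes a signed sum of copies, with at most $\beta$ terms per coefficient.

The absolute coefficients of the new system sum to $O(n\beta)$. Adding complements gives a system with $A\ge0$ and $\|A\|=O(n\beta)$. If $0\le b\le A\mathbf 1$ fails, the system is infeasible. Otherwise, delete zero rows and apply Theorem 1.

(ii) Membership is in $\mathsf P$ because the disjunctive formulation of $\mathcal H$ has polynomial size. For hardness, we reduce from evaluating a circuit of AND and NOT gates, which is $\mathsf P$-complete (Ladner 1975).

Use a variable in $[0,1]$ for each gate, and fix the inputs. Encode a NOT gate by $\xi_g=1-\xi_a$ and an AND gate by

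$$\xi_g\le\xi_a,\qquad \xi_g\le\xi_b,\qquad \xi_g\ge\xi_a+\xi_b-1.$$

By induction, these constraints force the correct Boolean values, and all slacks lie in $[0,1]$. Require the output to be zero, and add slacks and complements. The resulting normalized polytope is empty exactly when the circuit outputs one.

The value $h_{p+1}+F(z^\circ;\Delta)$ solves a linear program of encoding length polynomial in $N$. If it is below $y^\circ$, the difference is therefore at least $2^{-q(N)}$ for a fixed polynomial $q$. Thus $(y^\circ-2^{-q(N)},z^\circ)$ lies in the hull exactly when the circuit outputs one. This reduction uses logarithmic space.

To obtain equally spaced outcomes, first let $h$ decrease in steps of $1/N$ within each block and within $C_*$. This preserves (7), so the preceding argument still applies. Apply $y\mapsto Ny+N$ to the outcomes and the query. The outcomes become distinct nonnegative integers of size $O(N^3)$.

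Add one scenario for each missing integer between zero and the largest outcome, and increase $p$ by the number added. Setting $z_i=1$ for the added scenarios defines a face that is a copy of the previous hull. The membership query transfers to this face.

(iii) Start from a query in part (ii), where $h\ge0$ and $z\in Z_0$. Append $p$ scenarios with outcome zero, each with coordinate $(p-\mathbf 1^\top z)/p$. The new point satisfies the budget with equality.

Membership is preserved. In one direction, pad each binary point of a convex combination with a uniformly random subset of the new scenarios of the required size. In the other direction, project onto the original coordinates.

Next choose $N'=O(N)$ such that $p'=\lceil\epsilon N'\rceil-1$ satisfies $p'\ge p$ and $N'-p'\ge N$. Append $p'-p$ zero-outcome scenarios fixed at one and $N'-p'-N$ fixed at zero. This again preserves membership and gives $N'$ scenarios with tight budget $p'$. Proposition 2 completes the reduction, with $c_i=\theta/(\epsilon-p'/N')-h_i$ and an interval $I$ containing the outcomes and the query value. ∎

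## Appendix C. Proofs for Section 4

We first give the construction used for both lower bounds.

**Lemma 2.** *Let $0<f_1\le\cdots\le f_r\le1/2$. For nonempty $K\subseteq[r]$, put $f_s^K=\min\{f_t\mid t\in K,\ t\ge s\}$, with value one if no such $t$ exists. Suppose that*

$$
0\le a\le\sum_{s=1}^r\min\{f_1^K,\ f_s^K-f_s\}\qquad\text{whenever }1\le|K|\le k .
$$

*Then some cardinality instance has $F\ge a+\sum_sf_s$ and $F_k\le\sum_sf_s$.*

**Proof.** Put $D=a+\sum_sf_s$. The hypotheses give $D\le r$. Take $N=3r$ and $p=2r$. Let $\Delta_t=0$ for $t\le r$ and $\Delta_t=1$ for $r<t\le2r$. Define

$$
\bar z_s=a/r,\qquad\bar z_{r+s}=f_s,\qquad\bar z_{2r+s}=1-D/r\qquad(s\in[r]).
$$

Then $\mathbf 1^\top z=p$. Applying (4) to the last $r$ scenarios gives $r-D\ge\sum_s(1-\phi_{r+s})$ for every profile. Hence $F\ge D$.

For the bound on $F_k$, it suffices to find, for each $K$, a profile with $\phi_{r+t}\le f_t$ for all $t\in K$. Put

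$$\mu=f_1^K,\qquad a_s=\mu-\min\{\mu,f_s^K-f_s\}.$$

Then $0\le a_s\le\mu$ and $a+\sum_sa_s\le r\mu$. Also, $f_s-a_s=\min\{f_s,f_s^K-\mu\}\ge0$. Draw $U$ uniformly from $[0,1]$ and choose the retained scenarios as follows.

- If $U\le\mu$, retain at most $r$ of the first $2r$ scenarios, with conditional marginal $a/(r\mu)$ for scenario $s$ and $a_s/\mu$ for scenario $r+s$. Such a distribution exists because these marginals lie in $[0,1]$ and sum to at most $r$.
- If $U>\mu$, retain none of the first $r$ scenarios. Retain $r+s$ exactly when $U\le\mu+f_s-a_s$.
- In both cases, complete the retained set to size $r$ with a uniformly random subset of the last $r$ scenarios.

The resulting marginals are $\bar z$. For $t\in K$ and $s\le t$, we have $\mu\le\mu+f_s-a_s\le f_s^K\le f_t$. Thus the first $r+t$ scenarios are all discarded whenever $U>f_t$. Taking $T$ to be the length of the initial discarded run gives the required profile. ∎

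Both upper bounds use the following reduction. Let $\chi\in\mathbb R^p$ be nondecreasing with $\chi_t\ge\bar z_t$, let $C\ge1$, and set $\phi_t=\min\{1,C\chi_t\}$. Let $\bar t$ be the last index with $\phi_t<1$, or zero if there is none. For a set $S$ with $w(S)<\epsilon$, write

$$
G=G_S,\qquad j_t=G(t)-G(t-1),\qquad r=G(\bar t)=\sum_{t\le\bar t}j_t,\qquad D=r-X_S(z).
$$

By Lemma 1, $\phi\in\Phi(z)$ provided that every such $S$ satisfies

$$
D\le C\sum_{t\le\bar t}j_t\chi_t . \tag{9}
$$

In that case, $F(z;\Delta)\le C\Delta^\top\chi$. When checking (9), we may assume $D>0$, and hence $r>0$.

If $G(t)>0$ and $s>t$, then $j_s=w_s$ for $s\notin S$ and $j_s=0$ for $s\in S$. Therefore, for $t\le\bar t$ with $G(t)>0$, the set $S_t=S\cup\{t+1,\ldots,\bar t\}$ satisfies

$$
G_{S_t}(t)=r,\qquad X_{S_t}(z)\le X_S(z)+\sum_{t<s\le\bar t}j_s\chi_s . \tag{10}
$$

**Proof of Theorem 3.**

*Single thresholds.* Section 4.1 shows that every profile dominates $\psi$, which gives $\Delta^\top\psi\le F$. Fix $t$, and consider the vector equal to $\psi_t$ on $[t]$ and to one afterward. It dominates $\bar z$ on $[p]$. For $w(S)<\epsilon$, condition (4) becomes $X_S(z)\ge(1-\psi_t)G_S(t)$, which holds by the definition of $\psi_t$. This vector is therefore a profile, and $\psi_t=\min_{\phi\in\Phi(z)}\phi_t$.

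*Upper bound.* The vector $\psi$ is nondecreasing because each $G_R$ is. Take $\chi=\psi$, and put $E_t=\sum_{t<s\le\bar t}j_s\psi_s$. If $t\le\bar t$ and $j_t>0$, the function in $\mathcal L_t$ indexed by $S_t$, together with (10), gives $r\psi_t\ge D-E_t$. Hence

$$
D-E_{t-1}=D-E_t-j_t\psi_t\le(1-j_t/r)(D-E_t).
$$

This also holds when $j_t=0$. The factors are nonnegative and $E_{\bar t}=0$, so

$$
D-E_0\le D\prod_{t\le\bar t}(1-j_t/r)\le D/e .
$$

This is (9) with $C=e/(e-1)$.

*Sharpness.* Apply Lemma 2 with $k=1$, $r\ge2$, $\rho=1-1/r$, and $f_s=\rho^{r-s}/2$. For $K=\{t\}$, the sum in the lemma equals

$$rf_t-\sum_{s\le t}f_s=r\rho^r/2.$$

Take this value as $a$. Since $\sum_sf_s=r(1-\rho^r)/2$, the gap is at least $1/(1-\rho^r)$, which tends to $e/(e-1)$.

*Separation.* The best functions of the first type are found by a running maximum. For the second type, we may restrict $R$ to positive-weight indices larger than $t$. Put $\epsilon_t=\epsilon-w([t])$. We must minimize

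$$\rho_t(R)=\frac{X_R(z)}{w(R)-\epsilon_t}\quad\text{subject to}\quad w(R)>\epsilon_t.$$

The minimum $\tau_t$ is nonnegative and nonincreasing in $t$.

The function $R\mapsto\sum_{i\in R}w_i(\bar z_i-\tau_t)+\tau_t\epsilon_t$ is nonnegative on all subsets of these indices, including those with $w(R)\le\epsilon_t$. It vanishes at an optimal set. Hence that set is contained in

$$R_t=\{i>t\mid w_i>0,\ \bar z_i\le\tau_t\},$$

and $R_t$ is itself optimal. The sets $R_t$ decrease with $t$.

Sort the positive-weight indices by $\bar z_i$, and let $R$ initially contain all of them. At step $t$, delete $t$ if it is present. Then repeatedly delete an index with the largest $\bar z_i$ while that value exceeds the current ratio $\rho_t(R)$.

Since $\rho_t(R)\ge\tau_t$, these deletions preserve $R\supseteq R_t$. At termination, put $\tau=\rho_t(R)$. Every $i\in R$ has $\bar z_i\le\tau$, so

$$
0=\sum_{i\in R}w_i(\bar z_i-\tau)+\tau\epsilon_t\le\sum_{i\in R_t}w_i(\bar z_i-\tau)+\tau\epsilon_t .
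$$

Thus $\tau\le\tau_t$, and $R=R_t$. Each index is deleted at most once, so the scan takes $O(N)$ operations. Each index also belongs to $R_t$ for an initial interval of values of $t$. Prefix sums therefore assemble the coefficients of (6) in $O(N)$ further operations. ∎

**Proof of Corollary 2.** Validity gives $V^{\rm thr}\le V^{\rm hull}$. Let $(u,z)$ be feasible for the threshold relaxation, and put $C=e/(e-1)$. Then $Cu\in\mathcal U$. In each row,

$$a_j^\top(Cu)\ge Ch_{p+1}+C\Delta^\top\psi(z)\ge h_{p+1}+F(z;\Delta).$$

Hence $(Cu,z)$ is feasible for the hull relaxation. ∎

**Proof of Theorem 4.**

*A dual form.* Call $\chi$ *admissible* if, for every $K$ with $1\le|K|\le k$, some profile is at most $\chi$ on $K$. The minimax theorem for bilinear functions on polytopes gives

$$
F_k(z;\Delta)=\min_{(\phi^K):\,\phi^K\in\Phi(z)}\ \sum_t\Delta_t\max_{K\ni t}\phi_t^K=\min\{\Delta^\top\chi\mid\chi\text{ admissible}\}.
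$$

Take an optimal $\chi$. Because profiles are nondecreasing, replacing each $\chi_t$ by $\min_{s\ge t}\chi_s$ preserves admissibility. We may thus assume that $\chi$ is nondecreasing. Admissibility also gives $\chi_t\ge\bar z_t$.

*Upper bound.* Fix $S$ as in (9). Define a nondecreasing function on $(0,r]$ by $f(u)=\chi_t$ for $G(t-1)<u\le G(t)$, and put

$$J=\int_0^rf=\sum_{t\le\bar t}j_t\chi_t.$$

We claim that every sequence $0=u_0<u_1<\cdots<u_k<r$ satisfies

$$
D\le(r-u_k)f(u_1)+\sum_{i=1}^k(u_i-u_{i-1})f(u_i)+\int_{u_k}^rf . \tag{11}
$$

Choose $s_i$ with $G(s_i-1)<u_i\le G(s_i)$. By admissibility, some profile has a random index $T$ with $\mathbb P(T<s_i)\le f(u_i)$ for all $i$. Let $R=S_{s_k}$ and $a=r-G(s_k)$. Then $G_R(s_i)=G(s_i)+a$ for every $i$. Since $G_R$ is nonnegative and nondecreasing,

$$
G_R(T)\ge a\,\mathbb 1\{T\ge s_1\}+\sum_{i=1}^k(u_i-u_{i-1})\mathbb 1\{T\ge s_i\}+\big(G(s_k)-u_k\big)\mathbb 1\{T\ge s_k\}.
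$$

The coefficients on the right sum to $r$. Taking expectations and using (4) and (10), we obtain

$$
X_S(z)+\int_{G(s_k)}^rf\ \ge\ r-af(u_1)-\sum_{i=1}^k(u_i-u_{i-1})f(u_i)-\int_{u_k}^{G(s_k)}f .
$$

As $a\le r-u_k$, this proves (11).

We now use a randomly shifted geometric grid, a standard device in approximation algorithms (e.g., Goemans and Kleinberg 1998). Fix $\delta>0$, draw $\sigma$ uniformly from $(0,1)$, and set

$$u_i=r\big(1-e^{-(i-1+\sigma)\delta}\big)\qquad(i\ge1).$$

By monotonicity, the first term of (11) satisfies

$$
(r-u_k)f(u_1)=e^{-(k-1)\delta}(r-u_1)f(u_1)\le e^{-(k-1)\delta}J .
$$

The other two terms sum to at most

$$
\sum_{i\ge1}(u_i-u_{i-1})f(u_i)\le(e^\delta-1)\sum_{i\ge1}(r-u_i)f(u_i).
$$

Because $du_i/d\sigma=\delta(r-u_i)$, the last sum has expectation $J/\delta$. Thus (9) holds with $C=(e^\delta-1)/\delta+e^{-(k-1)\delta}$.

*Lower bound.* Let $q(u)=\min\{1/(1-u),e^\Lambda\}$ on $[0,1]$, with $q(1)=e^\Lambda$. Then $\int_0^1q=\Lambda+1$. For $W\subseteq[1,e^\Lambda]$ with $|W|\le k$, define

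$$
E_W(u)=\min\big(\{1\}\cup\{v-q(u)\mid v\in W,\ v\ge q(u)\}\big).
$$

For $x\in[0,\Lambda]$, let $d(x)$ be the distance to the first point of $\ln W\cup\{\Lambda\}$ at or above $x$. Substituting $u=1-e^{-x}$ and using $e^d-1\ge d$ gives

$$
\int_0^1E_W\ge\int_0^\Lambda\min\{e^{-\Lambda},d(x)\}\,dx .
$$

The points of $\ln W$ split $[0,\Lambda]$ into $k+1$ intervals, allowing intervals of length zero. An interval of length $l$ contributes $\omega(l)=\int_0^l\min\{e^{-\Lambda},x\}\,dx$, which is convex in $l$. Since $\Lambda/(k+1)=e^{-\Lambda}$, Jensen's inequality yields

$$
\int_0^1E_W\ge(k+1)\,\omega\!\left(\frac{\Lambda}{k+1}\right)=\frac{\Lambda^2}{2(k+1)} .
$$

The function $E_W$ takes values in $[0,1]$ and is nonincreasing on each of at most $k+1$ intervals. Its total variation is therefore at most $2k+2$. Its Riemann sum on the points $s/r$ differs from its integral by at most $(2k+2)/r$, uniformly in $W$.

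In Lemma 2, take $c=e^{-\Lambda}/2$ and $f_s=c\,q(s/r)$. Given $K$, let $W=\{q(t/r)\mid t\in K\}$. Because $f_1^K\ge c$ and $1-f_s\ge c$,

$$\min\{f_1^K,f_s^K-f_s\}\ge c\,E_W(s/r).$$

For large $r$, the lemma therefore applies with

$$
a=cr\left(\frac{\Lambda^2}{2(k+1)}-\frac{2k+2}{r}\right).
$$

Since $\sum_sf_s/(cr)\to\Lambda+1$, letting $r\to\infty$ proves the lower bound.

*Asymptotics.* We have $\Lambda=(1+o(1))\ln k$. In the upper bound, the choice $\delta=(\ln k)/(k-1)$ gives $1+\delta/2+O(\delta^2)+1/k$. Both bounds are therefore $1+(\tfrac12+o(1))(\ln k)/k$. ∎
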